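\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Polynomial H\"ormander-Bernhardsson constants]{Painlev\'e equations for the polynomial H\"ormander-Bernhardsson constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_n$ be the least $L^1(-1,1)$ norm of a polynomial of degree $\le n$ with $P(0)=1$. Littmann showed that $nC_n\to\theta_*^2/2$, where $\theta_*$ is the first singularity of a solution of the cosh-Gordon equation. We prove that each $C_n$ is itself the first singularity of a Painlev\'e III solution, and that for every even $n$ it is the sum of a convergent series in $1/(n+3)$. The coefficients are the moments of a positive measure of mass $\theta_*^2/2$, they are polynomials in two known constants, and the radius of convergence is exactly $1$. The same series gives the sharp $L^1$--$L^\infty$ inequality for trigonometric polynomials.

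For evaluation at an endpoint we obtain a Painlev\'e V equation and a second convergent series. This yields Painlev\'e descriptions of the sharp Nikolskii constants of the interval, the two-sphere and the plane. The proofs use Schur's algorithm and a hodograph transformation.
\end{abstract}

\maketitle

\section{Introduction and Results}

Write $\mc{P}_n$ for the real polynomials, and $\mc{T}_n$ for the real trigonometric polynomials, of degree at most $n$. We study the constants
\[
C_n=\min_{\substack{P\in\mc{P}_n\\ P(0)=1}}\int_{-1}^1|P(x)|\,dx,\qquad
K_n=\max_{0\ne T\in\mc{T}_n}\frac{\|T\|_\infty}{\|T\|_{L^1(0,2\pi)}}.
\]
Taking even parts shows that $C_{2j+1}=C_{2j}$. For large $n$ both problems are governed by the H\"ormander-Bernhardsson constant $\mathscr{C}=0.5409288219\ldots$, the norm of point evaluation on the integrable entire functions of exponential type $\le\pi$ \cite{HB93}.

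Geronimus \cite{Ger38} expressed $K_n$ as a root of a determinant of order $2n+2$, a formula from which asymptotic information has been hard to extract (see the survey \cite{GorS}, and \cite{SG15} for an extension). Gorbachev \cite{Gor05} proved $n\le \pi K_n/\mathscr{C}\le n+1$. The algebraic problem goes back to Amir and Ziegler \cite{AZ76}, and $nC_n\to\pi/\mathscr{C}$ is due to Levin and Lubinsky \cite{LL15}. Bondarenko, Ortega-Cerd\`a, Radchenko and Seip \cite{BORS} found a linear differential equation for the extremal entire function. Its coefficients involve $\mathscr{C}$ and $L_\tau(1)=\sum_{j\ge1}(-1)^j/\tau_j=-0.4519521648\ldots$, where the $\tau_j$ are the positive zeros of that function. Linear equations in all dimensions were obtained in \cite{GRR26,Gor26}.

Our starting point is the work of Littmann \cite{Lit26}. Let $v$ be the regular solution of
\begin{align}\label{cosh}
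v_{\theta\theta}+\frac1\theta v_\theta=\cosh v,\qquad v(0)=0,
\end{align}
let $\theta_*=3.4081591997\ldots$ be its first positive singularity, and define $c_2$ by
\begin{align}\label{local}
v(\theta)=\log\frac{4}{(\theta-\theta_*)^2}-\frac{\theta-\theta_*}{\theta_*}+c_2(\theta-\theta_*)^2+\cdots.
\end{align}
Theorems 1 and 2 of \cite{Lit26} state that
\begin{align}\label{littmann}
\lim_{n\to\infty}nC_n=\frac{\theta_*^2}{2},\qquad c_2=\frac{\mathscr{C}}{8\pi}+\frac{L_\tau(1)}{3\pi}.
\end{align}

We replace this limit by identities that hold in every degree. Merge the two families into one sequence $\Lambda_N$, $N\ge2$, by setting
\[
\Lambda_{n+3}=C_n\quad(n\text{ even}),\qquad \Lambda_{2n+2}=\frac1{2K_n}\quad(n\ge0).
\]

\begin{theorem}\label{thm1}
For every $N\ge2$, the number $\Lambda_N$ is the first positive singularity of the solution $V(c)$ of
\begin{align}\label{P3}
(cV')'=\frac{N-1}{2}\cosh V+\frac c8\sinh 2V
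\end{align}
that is analytic at $c=0$ and has $V(0)=0$.
\end{theorem}

Equation \eqref{P3} is a Painlev\'e III equation for $e^V$. In the variable $\theta=\sqrt{2(N-1)c}$ it is \eqref{cosh} with the extra term $\theta^2\sinh(2v)/(8(N-1)^2)$ on the right. For odd $N$ the function $e^V$ is rational; scaling limits of rational solutions of this kind are studied in \cite{BLMP}. Our main result describes the dependence on $N$.

\begin{theorem}\label{thm2}
There is a positive measure $\mu$ on $[0,1]$, with $1$ in its support, such that for every $N\ge2$
\begin{align}\label{main}
N\Lambda_N=\int_{[0,1]}\frac{d\mu(x)}{1-x/N^2}=\sum_{j=0}^\infty\frac{\mu_j}{N^{2j}},\qquad \mu_j=\int x^j\,d\mu(x).
\end{align}
In particular all $\mu_j$ are positive, and $\sum\mu_j\eps^j$ has radius of convergence $1$. With $\kappa=\frac18-\frac12\theta_*^2c_2$ we have
\[
\mu_0=\frac{\theta_*^2}{2},\qquad \mu_1=\kappa\mu_0,\qquad
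\mu_2=\Big(\frac{\mu_0^2}{360}+\frac{23\kappa^2}{10}-\frac{2\kappa}{5}\Big)\mu_0,
\]
and every $\mu_j/\mu_0$ is a polynomial in $\mu_0^2$ and $\kappa$ with rational coefficients.
\end{theorem}

The proof does not use \eqref{littmann}, so it reproves the limit there without a Riemann-Hilbert analysis. From \eqref{littmann} we get $\mu_0=\pi/\mathscr{C}$ and $\kappa=-L_\tau(1)/(3\mathscr{C})=0.278503\ldots$. Thus $\mathscr{C}$ and $L_\tau(1)$ determine all the constants $C_n$ and $K_n$, and
\[
N\Lambda_N=5.807774\ldots+\frac{1.617487\ldots}{N^2}+\frac{0.93326\ldots}{N^4}+\cdots.
\]
For $N=5$ these three terms give $5.87396\ldots$, while $5C_2=5(2^{5/3}-2)=5.87401\ldots$. Since $\mu/\mu_0$ is a probability measure with mean $\kappa$, Jensen's inequality and the bound $x\le1$ give the following estimate.

\begin{corollary}
The sequence $N\Lambda_N$ is strictly decreasing, and for all $N\ge2$
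\[
\frac{\kappa}{N^2-\kappa}\le\frac{2N\Lambda_N}{\theta_*^2}-1\le\frac{\kappa}{N^2-1}.
\]
\end{corollary}

The method also applies at an endpoint. Let
\[
E_n=\min\Big\{\int_{-1}^1|P(x)|\,dx:\ P\in\mc{P}_n,\ P(1)=1\Big\},
\]
and let $\vartheta_*$ be the first positive singularity of the solution of
\begin{align}\label{D7}
w_{\theta\theta}+\frac1\theta w_\theta=e^w+\frac{e^{-w}-e^{-2w}}{\theta^2},\qquad w=O(\theta^2)\quad(\theta\to0).
\end{align}
This is a degenerate Painlev\'e III equation (type $D_7$) for $e^{-w}$ as a function of $\theta^2$.

\begin{theorem}\label{thm3}
For every $n\ge0$, with $m=n+2$, the number $E_n/4$ is the first positive singularity of the solution, analytic at $c=0$, of
\begin{align}\label{P5}
\begin{split}
2c\alpha'&=m-\alpha-2c\alpha(\alpha-1)(2\beta-1),\\
2c\beta'&=m-\beta+2c\beta(\beta-1)(2\alpha-1).
\end{split}
\end{align}
Moreover, there is a series $\sum e_j\eps^j$, convergent for $|\eps|<4/5$ and with $e_0=\vartheta_*^2$, such that $(n+2)^2E_n=\sum_{j\ge0}e_j(n+2)^{-2j}$ for all $n\ge0$.
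\end{theorem}

System \eqref{P5} is Painlev\'e V in the symmetric form of Noumi and Yamada \cite{NY98}. Rotating and averaging shows that the sharp constant in $\|f\|_\infty\le A\|f\|_1$ for spherical polynomials of degree $\le n$ on $\mathbb{S}^2$ is $A=1/(2\pi E_n)$. Applied to zonal polynomials, this shows that $\|P\|_\infty\le E_n^{-1}\|P\|_1$ is the sharp Nikolskii inequality on $[-1,1]$. By \cite[Theorem 1.1]{DGT20}, the spherical constants divided by $n^2$ converge to the corresponding constant of the plane. Hence we obtain a two-dimensional analogue of $\mathscr{C}=2\pi/\theta_*^2$.

\begin{corollary}
The sharp constant in $\|f\|_\infty\le A\|f\|_1$ for $f\in L^1(\R^2)$ with spectrum in $\{|\xi|\le1\}$ is $A=1/(2\pi\vartheta_*^2)$.
\end{corollary}

The value $4\pi A=0.2821450641\ldots$ computed in \cite{Gor26} corresponds to $\vartheta_*=2.66243\ldots$. Theorem \ref{thm3} is less complete than Theorem \ref{thm2}: we do not know whether the $e_j$ are positive, or whether their series has radius $1$. Dimensions $d\ge3$ and interior points other than $0$ are not treated here.

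\medskip

The paper is organized as follows. Section \ref{sec-schur} expresses the constants through Schur parameters. The reduction is that of Geronimus \cite{Ger38} and of the $L$-problem of moments \cite{AK62}; an equivalent formulation with Verblunsky coefficients is used in \cite{Peh88,Lit26}. Section \ref{sec-flow} derives the Painlev\'e equations. That Riccati equations propagate along a continued fraction and lead to Painlev\'e equations is a familiar principle, see \cite{Mag95}, and our induction steps are B\"acklund transformations. Section \ref{sec-cont} contains the main new idea. Once the Schur parameter is taken as the independent variable, the degree enters only through $\eps=N^{-2}$, and for complex $\eps$ the resulting system preserves a quadrant. Section \ref{sec-coeff} computes the coefficients, and Section \ref{sec-end} completes the proof of Theorem \ref{thm3}.

\section{Duality and Schur parameters}\label{sec-schur}

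Call a power series $f(z)$ \emph{$d$-admissible} if its first $d$ coefficients are those of an analytic function bounded by $1$ in the unit disk.

\begin{lemma}\label{lem-dual}
Let $\lambda$ be a real linear functional on $\mc{T}_{d-1}$ with $|\lambda(1)|<1$, and put $h(z)=\lambda(1)+2\sum_{j=1}^{d-1}\lambda(e^{-ij\phi})z^j$. Then $|\lambda(T)|\le\frac1{2\pi}\int_0^{2\pi}|T|$ for all $T\in\mc{T}_{d-1}$ if and only if $\tan(\pi h/4)$ is $d$-admissible.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, the inequality holds if and only if $\lambda(T)=\frac1{2\pi}\int\sigma T$ for a real function $\sigma$ with $|\sigma|\le1$. Passing to the Poisson integral of $\sigma$, this holds if and only if $h$ agrees modulo $z^d$ with an analytic map of the disk into the strip $|\Re\zeta|<1$. Finally, $\tan(\pi\zeta/4)$ maps this strip conformally onto the disk.
\end{proof}

Let $c\ge0$ and $k=(1+z)/(1-z)$. We use the lemma in three cases.

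\smallskip
\noindent{\bf Case A.} Let $N=2n+2$, $c<\pi$, and $\lambda(T)=\frac c\pi T(0)$ on $\mc{T}_n$. Then $h\equiv ck/\pi$ modulo $z^{n+1}$. Hence $c\le\Lambda_N$ if and only if
\[
f_0=\tan(ck/4)
\]
is $(n+1)$-admissible.

\smallskip
\noindent{\bf Case B.} Let $N=n+3$ with $n$ even, and $\lambda(T)=\frac c{2\pi}(T(0)-T(\pi))$ on $\mc{T}_{n+1}$. By averaging it suffices to test even $T$ with $T(\phi+\pi)=-T(\phi)$. These are the functions $P(\sin\phi)\cos\phi$ with $P\in\mc{P}_n$ even, and $\int_0^{2\pi}|T|=2\int_{-1}^1|P|$. So $c\le\Lambda_N$ if and only if $\tan\frac{cz}{2(1-z^2)}$ is $(n+2)$-admissible. By taking odd parts and using the Schwarz lemma, this holds if and only if
\[
f_{1/2}=\frac1{\sqrt z}\tan\frac{c\sqrt z}{2(1-z)}
\]
is $(n/2+1)$-admissible.

\smallskip
\noindent{\bf Case C.} Let $\lambda(T)=\frac{4c}\pi T'(0)$ on $\mc{T}_{n+1}$. It suffices to test odd $T$, that is, $T=P(\cos\phi)\sin\phi$ with $P\in\mc{P}_n$, and then $T'(0)=P(1)$. Here $h\equiv-2ic(k^2-1)/\pi$ modulo $z^{n+2}$. Hence $4c\le E_n$ if and only if
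\[
f_0=\tanh\big(c(k^2-1)/2\big)
\]
is $(n+2)$-admissible.

\smallskip
In each case we run Schur's algorithm \cite{Sch17}
\[
\gamma_m=f_m(0),\qquad f_{m+1}=\frac{f_m-\gamma_m}{z(1-\gamma_mf_m)}
\]
for as long as $|\gamma_m|<1$. The index $m$ is a half-integer in Case B. The $f_m$ are real power series in $z$ whose coefficients are analytic in $c$ and vanish at $c=0$. If $|\gamma_m|<1$, then $f_m$ is $d$-admissible exactly when $f_{m+1}$ is $(d-1)$-admissible. Therefore, whenever the parameters preceding $\gamma_m$ lie in $(-1,1)$ (and $c<\pi$ in Case A),
\begin{align}\label{criterion}
|\gamma_m|\le1\iff
\begin{cases}
c\le\Lambda_{2m+2}&\text{in Cases A and B},\\
4c\le E_{m-1}&\text{in Case C, } m\ge1.
\end{cases}
\end{align}

Set $\delta=0$ in Cases A and B, and $\delta=1$ in Case C. Primes denote derivatives in $c$ in this section and the next. We say that $f$ has \emph{type} $(\alpha,\beta)$, where $\alpha,\beta$ are functions of $c$, if
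\begin{align}\label{type}
(1-z)f'=\alpha(1-f)(1-zf)+\beta(1+f)(1+zf)+\frac{2\delta z}{1-z}(1-f^2).
\end{align}
Setting $z=0$ gives, for $\gamma=f(0)$,
\begin{align}\label{gamma}
\gamma'=\alpha(1-\gamma)+\beta(1+\gamma).
\end{align}
If $|\gamma|<1$, then in terms of $H=(1+f)/(1-f)$ equation \eqref{type} is the case $e=\alpha+\beta$ of
\begin{align}\label{riccati}
\frac{H'}H=\delta(k^2-1)+k\Big(\frac\alpha H+\beta H\Big)+e(c).
\end{align}

\begin{lemma}\label{lem-step}
Suppose that $|\gamma|<1$ and that $H$ satisfies \eqref{riccati} for some $e$. Put $u=(1+\gamma)/(1-\gamma)$. Then the next Schur iterate $F$ of $f$ has type $(\alpha/u+\delta,\ \beta u+\delta)$.
\end{lemma}

\begin{proof}
Let $p=\alpha/u$, $q=\beta u$ and $G=H/u=(1+zF)/(1-zF)$. Subtracting from \eqref{riccati} its value at $z=0$ gives
\[
G'=\delta(k^2-1)G+p(k-G)+qG(kG-1).
\]
In terms of $F$ this reads
\[
(1-z)F'=p(1-F)(1-zF)+q(1+F)(1+zF)+\frac{2\delta(1-z^2F^2)}{1-z}.
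\]
The claim follows from the identity
\[
\frac{2(1-z^2F^2)}{1-z}=(1-F)(1-zF)+(1+F)(1+zF)+\frac{2z(1-F^2)}{1-z}.\qedhere
\]
\end{proof}

The initial types are now immediate. In Case A, $H=\tan(\frac\pi4+\frac{ck}4)$ satisfies \eqref{riccati} with $\alpha=\beta=\frac14$ and $e=0$, so $f_1$ has type $(\frac1{4u},\frac u4)$ with $u=\tan\frac{\pi+c}4$. In Case B, $(1-z)f_{1/2}'=\frac12(1+zf_{1/2}^2)$, so $f_{1/2}$ has type $(\frac14,\frac14)$. In Case C, $H=e^{c(k^2-1)}$ satisfies \eqref{riccati} with $\alpha=\beta=e=0$, so $f_1$ has type $(1,1)$.

\section{Parameter dynamics and Painlev\'e equations}\label{sec-flow}

We begin with Cases A and B. Put $\Lambda_1=\infty$, and note that $\Lambda_2=\pi$.

\begin{proposition}\label{prop-center}
Let $m\in\{\frac12,1,\frac32,\ldots\}$. For $0\le c<\Lambda_{2m}$ the parameters preceding $\gamma_m$ lie in $[0,1)$, and $f_m$ has type $(\frac14e^{-V},\frac14e^V)$ with $V\ge0$ analytic and $V(0)=0$. The functions $V$ and $a=m\gamma_m$ satisfy
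\begin{align}\label{system}
cV'=2a-\frac c2\cosh V,\qquad 2a'=m\cosh V+a\sinh V.
\end{align}
As $c\to\Lambda_{2m}$ we have $a\to\infty$, and also $V\to\infty$ if $m\ge1$. Moreover, $\gamma_m(\Lambda_{2m+2})=1$.
\end{proposition}

\begin{proof}
Once the type is known, the second equation in \eqref{system} is \eqref{gamma}. For $m=\frac12$ we have $V=0$ and $a=c/4$. For $m=1$ we have $e^V=\tan\frac{\pi+c}4$, so $V'=\frac12\cosh V$, and
\[
a=\frac{\partial_zf_0(0)}{1-\gamma_0^2}=\frac{c}{2\cos(c/2)}=\frac c2\cosh V.
\]
In both cases all assertions before the last one hold.

Suppose they hold for $m$. Since $V\ge0$ and $a(0)=0$, the second equation shows that $a$ increases strictly. So $\gamma_m$ crosses the value $1$ exactly once in $(0,\Lambda_{2m})$, and by \eqref{criterion} it does so at $c=\Lambda_{2m+2}$. This is the last assertion.

Let $c<\Lambda_{2m+2}$ and $u=(m+a)/(m-a)\ge1$. By Lemma \ref{lem-step}, $f_{m+1}$ has type $(\frac14e^{-V_+},\frac14e^{V_+})$ with $V_+=V+\log u$. From \eqref{gamma} we get $u'/u=\frac12(\cosh V+\cosh V_+)$. Together with $(m+a)e^V=(m-a)e^{V_+}$, this turns \eqref{system} into
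\[
cV_+'=2a+\frac c2\cosh V_+,\qquad 2a'=m\cosh V_+-a\sinh V_+.
\]
Put $a_+=a+\frac c2\cosh V_+$. Then $cV_+'=2a_+-\frac c2\cosh V_+$, and
\begin{align*}
2a_+'&=(m+1)\cosh V_+-a\sinh V_++\Big(2a+\frac c2\cosh V_+\Big)\sinh V_+\\
&=(m+1)\cosh V_++a_+\sinh V_+.
\end{align*}
By \eqref{gamma}, $(m+1)\gamma_{m+1}$ solves the same linear equation. Both functions vanish at $0$, so they are equal. Finally $u\to\infty$ as $c\to\Lambda_{2m+2}$, and hence $V_+\to\infty$ and $a_+\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m=N/2$. Differentiating the first equation in \eqref{system} and eliminating $a$ gives \eqref{P3}. The Taylor coefficients of an analytic solution with $V(0)=0$ are determined recursively, so this solution is unique. It is analytic on $[0,\Lambda_N)$ and tends to infinity at $\Lambda_N$.
\end{proof}

In Case C we put $b_1=\infty$ and $b_m=E_{m-2}/4$ for $m\ge2$.

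\begin{proposition}\label{prop-end}
Let $m\ge1$ be an integer. For $0\le c<b_m$ the parameters preceding $\gamma_m$ lie in $[0,1)$, and $f_m$ has type $(\alpha,\beta)$, where $\alpha,\beta\ge1$ are analytic and solve \eqref{P5}. Moreover, $m\gamma_m=2c\alpha\beta$, and this function tends to infinity as $c\to b_m$.
\end{proposition}

\begin{proof}
If $\alpha,\beta$ solve \eqref{P5}, then $a=2c\alpha\beta$ satisfies
\begin{align}\label{aprime}
a'=\alpha(m-a)+\beta(m+a),\qquad a(0)=0.
\end{align}
Hence $a=m\gamma_m$ by \eqref{gamma}. For $m=1$ the proposition holds with $\alpha=\beta=1$.

Suppose it holds for $m$. Wherever $\gamma_m=1$ we have $\gamma_m'=2\beta>0$. So $\gamma_m$ crosses $1$ exactly once in $(0,b_m)$, and by \eqref{criterion} it does so at $b_{m+1}$. For $c<b_{m+1}$ let $u=(m+a)/(m-a)$, $p=\alpha/u$ and $q=\beta u$. Then $pq=\alpha\beta$, and $u'/u=\alpha+\beta+p+q$ by \eqref{gamma}. Thus \eqref{P5} gives
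\begin{align*}
2cp'&=m/u-p-2cp(p+1)(2q+1)+2cp(\beta+q),\\
2cq'&=mu-q+2cq(q+1)(2p+1)-2cq(\alpha+p).
\end{align*}
Here $2cp(\beta+q)=a(1+1/u)=m(1-1/u)$ and $2cq(\alpha+p)=a(u+1)=m(u-1)$. It follows that $(p+1,q+1)$ solves \eqref{P5} with $m+1$ in place of $m$. By Lemma \ref{lem-step} this pair is the type of $f_{m+1}$. As $c\to b_{m+1}$ we have $u\to\infty$, so $q\to\infty$ and $2c(p+1)(q+1)\to\infty$.
\end{proof}

An analytic solution of \eqref{P5} has $\alpha(0)=\beta(0)=m$, and its remaining Taylor coefficients are determined recursively. The first statement of Theorem \ref{thm3} follows.

\section{Analytic continuation in the degree}\label{sec-cont}

In Proposition \ref{prop-center} let $N=2m\ge2$, $\gamma=\gamma_m$ and $\eps=N^{-2}$. Define
\[
t=N\gamma,\qquad r=mc,\qquad X=\cosh V+\gamma\sinh V,\qquad y=\sinh V+\gamma\cosh V.
\]
Then $X>0$ and $X^2=1+y^2-\eps t^2$. By \eqref{system}, $dt/dc=mX$ and $dy/dc=tX/c$. Since $t$ increases from $0$ to $\infty$, we may use it as the independent variable, and we obtain
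\begin{align}\label{hodo}
\frac{dr}{dt}=\frac1{\sqrt{1+y^2-\eps t^2}},\qquad\frac{dy}{dt}=\frac tr,\qquad r(0)=y(0)=0.
\end{align}
With $\rho=r/t$ and $\eta=y/t$, this becomes the fixed point equation $\rho=\mc{I}\rho$, where
\[
(\mc{I}\rho)(t)=\int_0^1Q(st)^{-1/2}\,ds
\]
and
\begin{align}\label{Q1}
Q(t)=1+t^2\big(\eta(t)^2-\eps\big),\qquad\eta(t)=\int_0^1\frac{ds}{\rho(st)}.
\end{align}
The endpoint problem will lead to the same equation with
\begin{align}\label{Q2}
Q(t)=1+t^4\Big(\eta(t)^2-\frac\eps4\Big),\qquad\eta(t)=\int_0^1s^2\Big(\frac1{\rho(st)}+\frac{\eps\rho(st)}2\Big)ds,
\end{align}
so we treat the two cases together. Let $\rho_0=1$ and $\rho_{j+1}=\mc{I}\rho_j$.

\begin{lemma}\label{lem-real}
Let $\eps\le1$ in \eqref{Q1}, or $-1\le\eps\le1$ in \eqref{Q2}. The $\rho_j$ decrease to a positive continuous fixed point $\rho$ on $[0,\infty)$, for which $Q\ge1$. Any positive continuous fixed point on an interval $[0,T)$ with $Q>0$ agrees with $\rho$. If $\eps<1$, then
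\[
R(\eps)=\lim_{t\to\infty}t\rho(t)
\]
is finite and positive.
\end{lemma}

\begin{proof}
If $0<\rho\le1$, then $\eta\ge1$ in \eqref{Q1} and $3\eta\ge1+\eps/2$ in \eqref{Q2}. Thus, respectively,
\begin{align}\label{Qlower}
Q\ge1+(1-\eps)t^2,\qquad Q\ge1+\tfrac1{36}(1-\eps)(4-\eps)t^4.
\end{align}
So $0<\mc{I}\rho\le1$. Increasing $\rho$ decreases $\eta$, hence $\mc{I}$ preserves order and the $\rho_j$ decrease. For small $t_0$, the bound $\rho\ge\frac12$ on $[0,t_0]$ is preserved by $\mc{I}$, and $t\rho_j(t)$ increases with $t$. The $\rho_j$ are therefore uniformly bounded below on compact sets, and their limit is a continuous fixed point.

Every positive continuous fixed point has $\rho(0)=1$. On functions $[0,t_0]\to[\frac12,2]$ the map $\mc{I}$ has Lipschitz constant $O(t_0^2)$ in the uniform norm. This gives uniqueness near $0$. For $t>0$ the equation is a regular system of ordinary differential equations, so uniqueness persists.

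The function $r=t\rho$ has derivative $Q^{-1/2}$. In case \eqref{Q2} this is integrable by \eqref{Qlower}. In case \eqref{Q1}, the bound \eqref{Qlower} first gives $r=O(\log t)$. Then \eqref{hodo} gives $1/y=O(t^{-2}\log t)$, and $Q^{-1/2}$ is again integrable.
\end{proof}

For the rest of this section and in the next, $R$ refers to \eqref{Q1}. Since $c\to\Lambda_N$ as $t\to\infty$, the lemma shows that
\begin{align}\label{LambdaR}
N\Lambda_N=2R(N^{-2}).
\end{align}

\begin{proposition}\label{prop-pick}
The function $R$ extends analytically to $\Omega=\C\setminus[1,\infty)$, and $\Im R(\eps)\ge0$ for $\Im\eps>0$. Moreover, $R(0)=\theta_*^2/4$ and $R(\eps)\to\infty$ as $\eps\uparrow1$.
\end{proposition}

\begin{proof}
We use the principal square root. We claim that each $\rho_j$ is continuous on $[0,\infty)\times\Omega$ and analytic in $\eps$, and that for $\Im\eps>0$ it takes values in the quadrant
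\[
\Sigma=\{\zeta:\ \Re\zeta>0,\ \Im\zeta\ge0\}.
\]
This is true for $\rho_0$. Assume it for $\rho_j$, and let $\Im\eps>0$. Then $1/\rho_j$ lies in the complex conjugate of $\Sigma$, which is convex, so $\eta$ lies there too. Hence $\Im\eta^2\le0$, and $\Im Q<0$ for $t>0$. It follows that $Q^{-1/2}\in\Sigma$, and by convexity $\rho_{j+1}\in\Sigma$. The lower half-plane is symmetric, and $Q\ge1$ for real $\eps<1$. Thus $Q$ omits $(-\infty,0]$ on all of $[0,\infty)\times\Omega$, and $\rho_{j+1}$ is continuous and analytic in $\eps$. This proves the claim.

By Vitali's theorem, analytic functions on $\Omega$ with positive real part that converge on a real interval converge locally uniformly on $\Omega$. We apply this first to $t\rho_j(t,\cdot)$ as $j\to\infty$, and then to the limits $r(t,\cdot)$ as $t\to\infty$. This gives the first statement. The same argument shows that $y(t,\cdot)$ is analytic on $\Omega$.

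For $\eps=0$ put $y=\sinh v$. Then \eqref{hodo} gives $dt/dr=\cosh v$ and $r\,dv/dr=t$, so $(rv_r)_r=\cosh v$. With $r=\theta^2/4$ this is \eqref{cosh}, and $v$ and $\theta v_\theta=2t$ vanish at $\theta=0$. So $v$ is the regular solution. It tends to infinity with $t$, and hence $R(0)=\theta_*^2/4$.

For real $\eps\le1$ the iterates, and therefore $\rho$, increase with $\eps$. As $\eps\uparrow1$ they tend to a fixed point for $\eps=1$, which by uniqueness is $\rho\equiv1$. Thus $\liminf_{\eps\uparrow1}R(\eps)\ge t$ for every $t$.
\end{proof}

We now use a classical consequence of the Nevanlinna representation, see \cite[Theorem 1]{LP16}. A function that is analytic on $\Omega$, nonnegative on $(-\infty,1)$, and has nonnegative imaginary part in the upper half-plane is of the form $\int_{[0,1]}(1-\eps x)^{-1}d\mu(x)$ with a finite positive measure $\mu$. Applied to $2R$, this and \eqref{LambdaR} give \eqref{main} with $\mu_0=\theta_*^2/2$. The point $1$ belongs to the support of $\mu$, since otherwise $R$ would stay bounded as $\eps\uparrow1$. Hence $\mu_j>0$ and $\mu_j^{1/j}\to1$.

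\section{Coefficient identities}\label{sec-coeff}

Here we complete the proof of Theorem \ref{thm2}. To describe \eqref{hodo} near $t=\infty$, set
\[
s=\frac1t,\qquad \ell=t+\frac{t^2}2-ry,\qquad B=1+2s-2\ell s^2,\qquad W=\sqrt{B^2+4r^2s^2(s^2-\eps)}.
\]
Then $y=t^2B/(2r)$, $X=\sqrt Q=t^2W/(2r)$, and $d\ell/dt=1-y/X$. Therefore
\begin{align}\label{chart}
\frac{dr}{ds}=-\frac{2r}W,\qquad\frac{d\ell}{ds}=-\frac{4r^2(s^2-\eps)}{W(W+B)}.
\end{align}
For $\eps=0$ we have $d\ell/dt=1/(X(X+y))$ and $y\ge t$, so $\ell$ has a finite limit as $t\to\infty$. The solution of \eqref{chart} thus exists on $0\le s\le1$, with $B,W>0$. Its values at $s=1$ are analytic in $\eps$, so $r$ and $\ell$ are analytic in $(s,\eps)$ near $(0,0)$. Their values at $s=0$ are $R(\eps)$ and an analytic function $M(\eps)=\sum M_j\eps^j$.

We first compute $M_0$. Let $\eps=0$, $\theta=\theta_*(1+\xi)$ and $b=\theta_*^2c_2$. From \eqref{local},
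\begin{align*}
t&=\tfrac12\theta v_\theta=-\frac1\xi-\frac32+\Big(b-\frac12\Big)\xi+O(\xi^2),\\
ry&=\tfrac14\theta^2\sinh v=\frac1{2\xi^2}+\frac1{2\xi}+\frac b2-\frac14+O(\xi).
\end{align*}
Hence $M_0=\frac38-\frac32b=3\kappa$.

Next we relate consecutive degrees. By Proposition \ref{prop-center}, the solution with $\eps=N^{-2}$ reaches $t=N$ at $c=\Lambda_{N+2}$. At that point $r=\frac N{N+2}R((N+2)^{-2})$, by \eqref{LambdaR}. With $\nu=1/N$, the first equation in \eqref{chart} gives
\begin{align}\label{funct}
\log R\Big(\frac{\nu^2}{(1+2\nu)^2}\Big)-\log R(\nu^2)=2\int_0^\nu\Big(\frac1{1+2s}-\frac1W\Big)ds\qquad(\eps=\nu^2).
\end{align}
Both sides are analytic at $\nu=0$, so \eqref{funct} is an identity of power series.

By \eqref{chart}, the Taylor coefficients in $s$ of $r^2$, $\ell$ and $1/W$ lie in $\Q[R^2,M,\eps]$. Give $s$ weight $1$ and $\eps$ weight $2$, and treat $R,M$ as constants. Then $r^2=R^2(1-4s)$ up to terms of weight $2$, and $\ell=M-2R^2(s^3/3-\eps s)$ up to terms of weight $4$. Up to terms of weight $6$, therefore,
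\begin{align*}
\frac1W-\frac1{1+2s}&=\frac{2Ms^2}{(1+2s)^2}+4M^2s^4(1-6s)\\
&\quad-2R^2(s^4-\eps s^2)(1-10s)-4R^2\Big(\frac{s^5}3-\eps s^3\Big).
\end{align*}
So the right side of \eqref{funct} is a series in $\nu$ with coefficients in $\Q[R^2,M]$, evaluated at $R=R(\nu^2)$ and $M=M(\nu^2)$, and it begins
\[
-\frac43M\nu^3+4M\nu^4-\Big(\frac{48M}5+\frac{8M^2}5+\frac{8R^2}{15}\Big)\nu^5+\Big(\frac{64M}3+8M^2+\frac{16R^2}9\Big)\nu^6.
\]

Write $\log(R(\eps)/R(0))=\sum_{j\ge1}\kappa_j\eps^j$. The left side of \eqref{funct} equals $\sum_j\kappa_j\nu^{2j}((1+2\nu)^{-2j}-1)$. The coefficient of $\nu^3$ gives $\kappa_1=M_0/3=\kappa$. For $j\ge2$, the coefficients of $\nu^{2j+1}$ and $\nu^{2j+2}$ show that
\[
-4j\kappa_j+\tfrac43M_{j-1}\qquad\text{and}\qquad4j(2j+1)\kappa_j-4M_{j-1}
\]
are rational polynomials in $R(0)^2$, $\kappa_1,\ldots,\kappa_{j-1}$ and $M_0,\ldots,M_{j-2}$. Three times the first expression plus the second is $8j(j-1)\kappa_j$. By induction, all $\kappa_j$ and $M_j$ lie in $\Q[R(0)^2,\kappa]$, and hence so do all $\mu_j/\mu_0$. For $j=2$ the two equations are
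\begin{align*}
-8\kappa_2-\tfrac{32}3M_0&=-\tfrac43M_1-\tfrac{48}5M_0-\tfrac85M_0^2-\tfrac8{15}R(0)^2,\\
40\kappa_2+\tfrac{80}3M_0&=4M_1+\tfrac{64}3M_0+8M_0^2+\tfrac{16}9R(0)^2.
\end{align*}
They give $\kappa_2=\frac1{90}R(0)^2+\frac15M_0^2-\frac2{15}M_0$. Since $R(0)=\mu_0/2$ and $\mu_2/\mu_0=\kappa_2+\kappa^2/2$, this is the stated value of $\mu_2$. Theorem \ref{thm2} is proved.

\section{Endpoint asymptotics}\label{sec-end}

It remains to prove the second statement of Theorem \ref{thm3}. In this section $R$ refers to \eqref{Q2}.

\begin{lemma}
For $n\ge0$ and $m=n+2$ we have $m^2E_n=R(m^{-2})^2$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop-end} put $a=2c\alpha\beta$, $Z_+=\beta(m+a)$ and $Z_-=\alpha(m-a)$. Equations \eqref{P5} and \eqref{aprime} give
\[
2c\,\frac{dZ_\pm}{dc}=\big(\pm2(a+c)-1\big)Z_\pm+m^2-3a^2.
\]
Hence $S=Z_++Z_-=da/dc$ and $D=Z_+-Z_-$ satisfy
\[
\frac{d}{dc}(\sqrt c\,D)=\frac{(a+c)S}{\sqrt c},\qquad cS^2=cD^2+2a(m^2-a^2).
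\]
Let $\eps=m^{-2}$, $t=\sqrt{2a}$, $r=2m\sqrt c$ and $y=\sqrt c\,D/m$. At $c=0$ we have $S=2m^2$, and $r/t\to1$ as $c\to0$. As long as $S>0$ we may take $t$ as the independent variable, and
\begin{align}\label{hodo2}
\frac{dr}{dt}=\frac t{\sqrt{t^2+y^2-\eps t^6/4}},\qquad\frac{dy}{dt}=\frac{t^3}r+\frac{\eps tr}2.
\end{align}
This is $\rho=\mc{I}\rho$ for \eqref{Q2}, with $\rho=r/t$ and $\eta=y/t^3$. By Lemma \ref{lem-real} we have $Q\ge1$, and so $S^2=m^2t^2Q/c\ge4m^2\alpha\beta\ge4m^2$. Thus $S$ stays positive on all of $[0,b_m)$. Since $t\to\infty$ as $c\to b_m$, we conclude that $R(\eps)^2=4m^2b_m=m^2E_n$.
\end{proof}

\begin{lemma}
The function $R$ extends analytically to $|\eps|<4/5$.
\end{lemma}

\begin{proof}
We replace the quadrant $\Sigma$ by
\[
\Sigma'=\{\zeta:\ \Re\zeta>0,\ \Re\zeta^{-2}\ge1\}.
\]
This is the region $|\zeta|^2\le\cos(2\arg\zeta)$ inside one loop of Bernoulli's lemniscate, so it is convex. It contains $\rho_0=1$.

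Let $\rho\in\Sigma'$ and $g=1/\rho+\eps\rho/2$. Since $\Re(1/\rho)\ge1$ and $|\rho|\le1$, we have $\Re g>0$. Also $|\rho^2-\frac12|\le\frac12$, so $\Re(\eps^2\rho^2)\ge-(\Im\eps)^2$. Therefore
\[
\Re g^2\ge1+\Re\eps-\tfrac14(\Im\eps)^2\ge\tfrac94\max(\Re\eps,0).
\]
The last step holds because, with $x=|\Re\eps|$ and $|\eps|<4/5$,
\[
1-\tfrac54x-\tfrac14(\Im\eps)^2\ge\tfrac14\big(\tfrac45-x\big)\big(\tfrac{21}5-x\big)>0.
\]
For every $b\ge0$ the set $\{g:\Re g>0,\ \Re g^2\ge b\}$ is convex, and $3\eta$ is an average of values of $g$. Hence $\Re\eta^2\ge\Re\eps/4$. This means $\Re Q\ge1$, that is, $Q^{-1/2}\in\Sigma'$. By induction, every $\rho_j$ takes values in $\Sigma'$, is continuous in $(t,\eps)$, and is analytic for $|\eps|<4/5$. Vitali's theorem applies as in Proposition \ref{prop-pick}.
\end{proof}

We let $\sum e_j\eps^j$ be the Taylor series of $R^2$. It converges at $\eps=(n+2)^{-2}\le\frac14$, and only $e_0$ remains to be identified. Put $\eps=0$ in \eqref{hodo2}, let $x=\sqrt{t^2+y^2}$, and define $w$ as a function of $r$ by $e^w=(x+y)/r$. Then $dt/dr=x/t$, $dy/dr=t^2x/r$ and $dx/dr=1+t^2y/r$. Consequently
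\[
rw_r=e^{-w}-1+t^2,\qquad r(t^2)_r=2rx=r^2e^w+t^2e^{-w}.
\]
Eliminating $t^2$ gives $r(rw_r)_r=r^2e^w+e^{-w}-e^{-2w}$, which is \eqref{D7} with $\theta=r$. Near $t=0$ we have $y=O(t^3)$ and $r=t+O(t^5)$, so $w=O(r^2)$.

This condition determines $w$. Indeed, \eqref{D7} can be written as
\[
w_{\theta\theta}+\frac{w_\theta}\theta-\frac w{\theta^2}=e^w+\frac{e^{-w}-e^{-2w}-w}{\theta^2}.
\]
No nonzero combination of the homogeneous solutions $\theta^{\pm1}$ is $O(\theta^2)$, and the right side has bounded derivative in $w$ when $w=O(\theta^2)$. Variation of constants therefore leads to a Volterra equation with at most one such solution.

Finally, $e^w\ge t/r\to\infty$ as $t\to\infty$. Hence $R(0)=\vartheta_*$ and $e_0=\vartheta_*^2$, which completes the proof of Theorem \ref{thm3}.

\end{document}
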